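# Prediction and the Rearrangement of Conditionally Convergent Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the number of permutations needed to send every conditionally convergent series to infinity with the number needed to give every such series a new finite sum. Using Blass's predictors, we bound the first number by the larger of the cofinality of measure and the reaping number. We bound the second from below by a Borel chromatic number. It follows that the two numbers can differ, which answers a question of Blass, Brendle, Brian, Hamkins, Hardy, and Larson.

## Introduction

By Riemann's theorem, a conditionally convergent real series can be rearranged to converge to a different sum, and also to diverge to infinity. Blass, Brendle, Brian, Hamkins, Hardy, and Larson [5] studied how many permutations are needed to do this to all such series. They write $\mathfrak{rr}_f$ for the number needed to obtain a different finite sum, $\mathfrak{rr}_i$ for the number needed to obtain $+\infty$ or $-\infty$, and $\mathfrak{rr}_{fi}$ for the number needed when either outcome is accepted.

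They proved that all three numbers are at least the dominating number $\mathfrak d$, and that each can consistently be smaller than the continuum $\mathfrak c$. They left open whether any two of them can differ, and they gave no upper bound except $\mathfrak c$. Brendle, Brian, and Hamkins [7] bounded $\mathfrak{rr}_i$ in terms of $\mathfrak d$ and a subseries number, but had no bound below $\mathfrak c$ for the latter. We know of no later work that separates the three numbers.

We shall prove that
$$\mathfrak{rr}_{fi}=\mathfrak{rr}_i<\mathfrak{rr}_f$$
is consistent with ZFC. The main step is the ZFC inequality
$$\mathfrak{rr}_i\le\max\{\mathrm{cof}(\mathcal N),\mathfrak r\},$$
where $\mathcal N$ is the null ideal and $\mathfrak r$ is the reaping number. We also show that $\mathfrak r$ cannot be omitted from this bound, and that the bound does not apply to $\mathfrak{rr}_f$. We do not decide whether $\mathfrak{rr}_{fi}<\mathfrak{rr}_i$ is consistent, but we show that it requires the prediction number to exceed $\mathfrak{rr}_{fi}$.

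The method comes from Blass's work [3] on subgroups of $\mathbb Z^\omega$. In the proof of Theorem 13 there, a predictor is applied to all possible histories at once, producing a short list of candidates for the next block of an unknown sequence. In the proof of Theorem 12, linear algebra handles all the candidates on such a list simultaneously. We combine these two steps, taking the unknown sequence to be the terms of a series. Steinitz's theorem on ordering vectors, which was already used for the forcing results of [5], turns the outcome into a permutation.

Section 1 recalls the cardinals involved. Section 2 proves the upper bound, and Section 3 gives lower bounds in terms of two Borel graphs. Section 4 computes the rearrangement numbers in two models, and Section 5 lists what remains open.

## Terminology and Notation

A *series* is a real sequence $a=(a_n)_{n\in\omega}$. It is *conditionally convergent* if $\sum a_n$ converges and $\sum|a_n|$ does not. For finite $E$ we put $a(E)=\sum_{n\in E}a_n$. We use the same notation for vectors indexed by a finite set, and we write $\langle u,v\rangle$ for their inner product. "Almost all" means all but finitely many.

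For a permutation $p$ of $\omega$, let $p[t]=\{p(0),\dots,p(t-1)\}$ and
$$\Sigma_p(a)=\lim_{t\to\infty}a(p[t]),$$
when this limit exists in $[-\infty,+\infty]$. Adding an absolutely convergent series to $a$ does not affect the existence of $\Sigma_p(a)$, and it changes the value by the sum of the added series.

The cardinal $\mathfrak{rr}_f$ is the least size of a set $C$ of permutations such that, for every conditionally convergent $a$, some $p\in C$ makes $\Sigma_p(a)$ finite and different from $\sum a_n$. For $\mathfrak{rr}_i$ we require instead $\Sigma_p(a)=\pm\infty$. For $\mathfrak{rr}_{fi}$ we require only that $\Sigma_p(a)$ exist and differ from $\sum a_n$. By the definitions and [5],
$$\mathfrak d\le\mathfrak{rr}_{fi}\le\min\{\mathfrak{rr}_f,\mathfrak{rr}_i\}.$$

## 1. Cardinal Characteristics and Prediction

General references for this section are [1] and [4]. We need the following cardinals, all of them uncountable.

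1. $\mathfrak d$ is the least size of a family of functions $\omega\to\omega$ such that each function $\omega\to\omega$ is eventually majorized by a member of the family.
2. $\mathfrak r$ is the least size of a family of infinite subsets of $\omega$ such that each $X\subseteq\omega$ almost includes, or is almost disjoint from, a member of the family. A base of a non-principal ultrafilter is such a family.
3. $\mathrm{cof}(\mathcal N)$ is the least size of a cofinal family of Lebesgue null sets.

The fourth cardinal is dual to the evasion number of [3].

**Definition.** A *predictor* with values in a countably infinite set $V$ consists of an infinite $D\subseteq\omega$ and functions $\pi_k:V^k\to V$ for $k\in D$. It *predicts* $x:\omega\to V$ if $x(k)=\pi_k(x\restriction k)$ for almost all $k\in D$. The *prediction number* $\mathfrak v$ is the least size of a family of predictors such that every $x:\omega\to V$ is predicted by one of them.

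It is known that
$$\max\{\mathfrak d,\mathfrak v\}\le\mathrm{cof}(\mathcal N).\tag{1}$$
The inequality for $\mathfrak d$ belongs to Cichoń's diagram. The one for $\mathfrak v$ is dual to [3, Theorem 12], and we recall the reason for it.

By Bartoszyński's theorem [1, Section 2.3], there are $\mathrm{cof}(\mathcal N)$ functions $s$, with $|s(n)|\le(n+1)^2$, such that every function $y$ into a given countable set satisfies $y(n)\in s(n)$ for almost all $n$, for one of these $s$. Cut $\omega$ into intervals $K_n$ of size $(n+1)^2$ and apply this to $y(n)=x\restriction K_n$.

Classify the functions on $K_n$ that belong to $s(n)$ by their restrictions to longer and longer initial parts of $K_n$. The classification is properly refined fewer than $(n+1)^2$ times. So at some position in $K_n$, the value of such a function is determined by its earlier values. These positions form the domain of a predictor that depends only on $s$ and predicts $x$.

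## 2. Rearranging a Predicted Series

A predictor may consult the earlier terms of a series, whereas a permutation must be fixed in advance. We shall therefore need one permutation to deal with all the guesses a predictor could make at a given stage. The following finite facts make this possible.

Part (b) is the standard rounding argument of [2]. Part (c) rests on Steinitz's theorem, in the form proved in [9]: finitely many vectors of norm at most $1$ in a $d$-dimensional normed space, with sum $0$, can be ordered so that all partial sums have norm at most $d$.

**Proposition 1.** *Let $I$ be finite, let $w\ge1$, and let $S$ be a set of at most $w$ vectors in $[-\eta,\eta]^I$.*

(a) *If $\sum_n|v_n|\ge L>0$ for all $v\in S$, then some $u\in[-1,1]^I$ satisfies $|\langle u,v\rangle|\ge L/(2w^2)$ for all $v\in S$.*

(b) *For each $y\in[0,1]^I$ there is $E\subseteq I$ with $|v(E)-\langle y,v\rangle|\le w\eta$ for all $v\in S$.*

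(c) *Each nonempty $E\subseteq I$ can be ordered so that, for all initial segments $E'$ and all $v\in S$,*
$$\Bigl|v(E')-\frac{|E'|}{|E|}\,v(E)\Bigr|\le2w\eta.$$

*Proof.* We may assume $S\ne\emptyset$.

(a) Let $u=\sum_{v\in S}t_v\operatorname{sgn}(v)$, where signs are taken coordinatewise and the $t_v$ are independent and uniform in $[-1/w,1/w]$. Fix $v$ and all the coefficients except $t_v$. Then $\langle u,v\rangle$ is uniformly distributed on an interval of length at least $2L/w$. Its absolute value is therefore below $L/(2w^2)$ with probability at most $1/(2w)$. With probability at least $1/2$, this happens for no $v\in S$.

(b) Among the $y'\in[0,1]^I$ with $\langle y',v\rangle=\langle y,v\rangle$ for all $v\in S$, choose one with the fewest non-integer coordinates. If there were more than $w$ such coordinates, they would support a non-zero vector orthogonal to $S$. Moving along that vector would make one more coordinate an integer. So there are at most $w$ of them, and $E=\{n:y'_n=1\}$ works.

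(c) For $n\in E$, consider the vector $\bigl(v_n-v(E)/|E|\bigr)_{v\in S}$ in $\mathbb R^S$. These vectors have maximum norm at most $2\eta$ and sum $0$. Apply Steinitz's theorem. ∎

Part (a) will give us large quantities whose signs we do not know. The next proposition provides two ways of dealing with the signs.

**Definition.** A *weighting* of an infinite $D\subseteq\omega$ consists of nonempty finite sets $W_0,W_1,\ldots\subseteq D$, with $\max W_j<\min W_{j+1}$, and a function $\theta:\bigcup_jW_j\to[-1,1]$.

**Proposition 2.** *Let $D\subseteq\omega$ be infinite, and let positive integers $N_k$ be given for $k\in D$. There is a family of at most $\min\{\mathfrak r,\mathfrak{rr}_{fi}\}$ weightings of $D$ with the following property. Whenever real numbers $c_k$ satisfy $k+1\le|c_k|\le N_k$ for almost all $k\in D$, some weighting in the family makes*
$$\sum_{k\in W_j}\theta(k)c_k$$
*tend to $+\infty$ or to $-\infty$ as $j\to\infty$.*

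*Proof.* For the bound $\mathfrak r$, take a family as in the definition of $\mathfrak r$, with $D$ in place of $\omega$. To a member $\{k_0<k_1<\cdots\}$ assign the weighting $W_j=\{k_j\}$, $\theta=1$. On some member, $c_k$ has eventually constant sign, and that member's weighting works.

For the bound $\mathfrak{rr}_{fi}$, cut $\omega$ into consecutive intervals $J_k$ of length $2N_k$, indexed by $k\in D$ in increasing order. Give the positions of each $J_k$ the signs $+,-,+,-,\ldots$.

For a permutation $q$, recursively choose $0=m_0<m_1<\cdots$ and $t_0<t_1<\cdots$ such that

- $q[t_j]$ includes every $J_k$ with $k<m_j$,
- $q[t_j]$ meets no $J_k$ with $k\ge m_{j+1}$, and
- $W_j=D\cap[m_j,m_{j+1})$ is nonempty.

For $k\in W_j$, let $\varphi(k)$ be the sum of the signs of the positions in $J_k\cap q[t_j]$, divided by $N_k$. Put
$$\theta(k)=\varphi(k)\,\frac{m_j+1}{k+1}\in[-1,1].$$
This weighting depends only on $q$. Let $q$ range over a set witnessing the definition of $\mathfrak{rr}_{fi}$.

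Given the $c_k$, let $b$ be the series whose terms on $J_k$ are $\pm c_k/((k+1)N_k)$, with the signs chosen above. Its terms tend to $0$ and cancel in consecutive pairs, so its sum is $0$. On almost every $J_k$ their absolute values add up to at least $2$. Hence $b$ is conditionally convergent, and for one of our permutations $\Sigma_q(b)$ exists and is not $0$. For that $q$,
$$\sum_{k\in W_j}\theta(k)c_k=(m_j+1)\,b(q[t_j]),$$
which tends to $+\infty$ or to $-\infty$. ∎

**Theorem 3.** $\mathfrak{rr}_i\le\max\bigl\{\mathfrak d,\ \mathfrak v,\ \min\{\mathfrak r,\mathfrak{rr}_{fi}\}\bigr\}$.

*Proof.* We shall build a permutation from three pieces of data: a dominating function, a predictor, and a weighting. The three terms on the right count the choices for these data.

Fix a dominating family of size $\mathfrak d$ whose members $g$ satisfy $g(m)>m$ for all $m$. For each such $g$, we recursively define intervals $I_k$ and finite sets $V_k$. Given the earlier ones, put
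$$w_k=\prod_{j<k}|V_j|,\qquad \eta_k=\frac{2^{-k}}{w_k},\qquad L_k=2(k+1)w_k^2.$$
Let $m_k$ be the least integer larger than $1/\eta_k$, $L_k+1$, and all elements of the earlier intervals. Put
$$I_k=\bigl[\,g(m_k),\ g(g(m_k))\,\bigr).$$
Let $V_k$ consist of the vectors in $[-1,1]^{I_k}$ whose entries are integer multiples of $2^{-k}/|I_k|$. Call $v\in V_k$ *admissible* if
$$\max_n|v_n|\le\eta_k,\qquad |v(I_k)|\le2^{1-k},\qquad \sum_n|v_n|\ge L_k.$$

The number $w_k$ counts the possible histories before stage $k$. The gap preceding $I_k$ is there to let the terms of a series become small compared with $1/w_k$.

**Lemma.** *For every conditionally convergent $a$ there are $g$ in our family and a series $a'$, with $\sum|a_n-a'_n|<\infty$, such that $a'\restriction I_k$ belongs to $V_k$ for all $k$ and is admissible for almost all $k$.*

*Proof of lemma.* For $m\ge1$, choose $f(m)>m$ so large that

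- $|a(J)|\le1/m$ for every finite interval $J$ with $\min J\ge f(m)$, and
- $\sum_{m\le n<f(m)}|a_n|\ge m$.

Let $g$ eventually majorize $f$. For almost all $k$, every subinterval $J$ of $I_k$ then satisfies $|a(J)|\le1/m_k<\eta_k$, and
$$\sum_{n\in I_k}|a_n|\ge g(m_k)>L_k+1.$$
For these $k$, round the terms on $I_k$ toward zero, to multiples of $2^{-k}/|I_k|$. The absolute values of the changes add up to at most $2^{-k}$, so the result is admissible. On the finitely many other $I_k$, replace the terms by $0$. Leave all remaining terms unchanged. ∎

For each $g$, fix $\mathfrak v$ predictors that together predict all functions from $\omega$ to $\bigcup_kV_k$. Let $\pi$ be one of them, with domain $D$. For $k\in D$, let $S_k$ be the set of admissible members of $V_k$ of the form $\pi_k(t)$ with $t\in\prod_{j<k}V_j$. Then $|S_k|\le w_k$. By Proposition 1(a), choose $u_k\in[-1,1]^{I_k}$ with
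$$|\langle u_k,v\rangle|\ge k+1\quad\text{for all }v\in S_k.\tag{2}$$

Next fix a family of weightings of $D$ as in Proposition 2, with $N_k=|I_k|$, and let $((W_j),\theta)$ be one of them. For $k\in\bigcup_jW_j$, apply Proposition 1(b) to the vector with coordinates $\frac12(1+\theta(k)u_k(n))$. Since $w_k\eta_k=2^{-k}$ and $|v(I_k)|\le2^{1-k}$, we obtain $E_k\subseteq I_k$ with
$$\bigl|v(E_k)-\tfrac12\theta(k)\langle u_k,v\rangle\bigr|\le2^{1-k}\quad\text{for all }v\in S_k.\tag{3}$$
Order each of $E_k$ and $I_k\setminus E_k$ as in Proposition 1(c), for the set $S_k$.

Let $n_0=0$, and for $j\ge1$ let $n_j$ be the least element of $\bigcup_{k\in W_j}I_k$. Partition $[n_j,n_{j+1})$ into the three sets
$$A_j=\bigcup_{k\in W_j}E_k,\qquad B_j=\bigcup_{k\in W_j}(I_k\setminus E_k),\qquad R_j=[n_j,n_{j+1})\setminus(A_j\cup B_j).$$
To order $A_j$, label the $i$th element of $E_k$ with $i/|E_k|$ and list the elements by increasing label, breaking ties by the usual order. Order $B_j$ in the same way, using the sets $I_k\setminus E_k$. Give $R_j$ its usual order. Our permutation $p$ lists $\omega$ as
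$$A_0;\quad A_1,B_0,R_0;\quad A_2,B_1,R_1;\quad A_3,B_2,R_2;\quad\ldots$$
The number of permutations obtained in this way is at most the cardinal in the statement of the theorem.

Now let $a$ be conditionally convergent. Choose $g$ by the lemma. Replacing $a$ with $a'$ does not affect divergence of a rearrangement to infinity, so we may assume $a=a'$. Choose $\pi$ predicting the function $k\mapsto a\restriction I_k$. Then
$$a\restriction I_k\in S_k\quad\text{for almost all }k\in D.\tag{4}$$
By (2), the numbers $c_k=\langle u_k,a\restriction I_k\rangle$ satisfy the hypothesis of Proposition 2. Choose a weighting as provided there, and let $p$ be the resulting permutation. We treat the case in which the weighted sums tend to $+\infty$; the other is symmetric.

From now on, $j$ is so large that (4) holds throughout $W_j$ and $W_{j+1}$, and $O(1)$ denotes a quantity bounded independently of $j$ and of the position in the list. Put $\alpha_j=a(A_j)$. By (3) and admissibility,
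$$\alpha_j=\tfrac12\sum_{k\in W_j}\theta(k)c_k+O(1)\longrightarrow+\infty,\qquad a(B_j)=-\alpha_j+O(1).$$

Let $A'$ be an initial segment of $A_j$ whose last element has label $s$. For each nonempty $E_k$ with $k\in W_j$, the set $A'\cap E_k$ is an initial segment of $E_k$, of size between $s|E_k|-1$ and $s|E_k|$. Therefore
$$|a(A'\cap E_k)-s\,a(E_k)|\le2w_k\eta_k+\eta_k\le3\cdot2^{-k}.$$
Summing over $k$ gives $a(A')=s\alpha_j+O(1)$. The same argument applies to $A_{j+1}$ and to $B_j$.

Just before $p$ begins to list $A_{j+1}$, it has listed exactly $[0,n_j)\cup A_j$. Since the partial sums of $a$ in the usual order are bounded, the rearranged partial sums behave as follows.

- While $A_{j+1}$ is being listed, they have the form $\alpha_j+s\alpha_{j+1}+O(1)$ with $0\le s\le1$.
- While $B_j$ is being listed, they have the form $(1-s)\alpha_j+\alpha_{j+1}+O(1)$ with $0\le s\le1$.
- Just after $n\in R_j$ is listed, the listed set is the disjoint union of $[0,n]$, $A_{j+1}$, and those $I_k$ with $k\in W_j$ that lie above $n$. As $|a(I_k)|\le2^{1-k}$, the partial sum is $\alpha_{j+1}+O(1)$.

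For large $j$, all these quantities are at least $\min\{\alpha_j,\alpha_{j+1}\}-O(1)$. Hence $\Sigma_p(a)=+\infty$. ∎

**Corollary 4.**

(a) $\mathfrak{rr}_{fi}\le\mathfrak{rr}_i\le\max\{\mathrm{cof}(\mathcal N),\mathfrak r\}$.

(b) *If $\mathfrak v\le\mathfrak{rr}_{fi}$, then $\mathfrak{rr}_{fi}=\mathfrak{rr}_i\le\mathfrak{rr}_f$.*

*Proof.* Combine Theorem 3 with (1) for part (a), and with $\mathfrak d\le\mathfrak{rr}_{fi}$ for part (b). ∎

## 3. Coloring by Rearranged Sums

Divergence to $+\infty$ is unaffected when the tail of a series is doubled, but a finite change of sum is doubled along with the tail. This lets us extract more information from a permutation that produces a finite sum.

**Definition.** Two points of $2^\omega$ are *adjacent in $E_0$* if they differ in a finite, non-zero number of places. They are *adjacent in $G_1$* if they differ in exactly one place. For either graph $G$, a set is *independent* if it contains no two adjacent points, and $\chi(G)$ is the least number of independent Borel sets that cover $2^\omega$.

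See Gaspar and Geschke [8] for these chromatic numbers as cardinal characteristics.

**Theorem 5.** $\chi(E_0)\le\mathfrak{rr}_f$ *and* $\chi(G_1)\le\mathfrak{rr}_{fi}$.

*Proof.* Put $N_k=2^{2^k+k}$, and cut $\omega$ into consecutive intervals $J_k$ of length $2N_k$. Given a sequence $\lambda$ with $1\le|\lambda_k|\le2^{2^k}$, let $a^\lambda$ have the terms $\lambda_k/N_k$ and $-\lambda_k/N_k$, alternately, on $J_k$. These terms have absolute value at most $2^{-k}$, and their absolute values add up to at least $2$ on each $J_k$. So $a^\lambda$ is conditionally convergent with sum $0$.

Suppose $\lambda'_k=\rho\lambda_k$ for almost all $k$. Then $a^{\lambda'}-\rho a^\lambda$ has finite support and sum $0$. Consequently, for every permutation $p$,
$$\Sigma_p(a^{\lambda'})=\rho\,\Sigma_p(a^\lambda)\tag{5}$$
whenever the right side exists.

For the first inequality, associate to $x\in2^\omega$ the sequence
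$$\lambda_k(x)=2^{\sum_{j<k}x(j)2^j}.$$
If $x$ and $y$ are adjacent in $E_0$, then $\lambda_k(y)=2^m\lambda_k(x)$ for almost all $k$, with a fixed integer $m\ne0$. By (5), for each permutation $p$ and each $i\in\mathbb Z$, the set
$$\bigl\{x:\ \Sigma_p(a^{\lambda(x)})\text{ exists and }2^i\le|\Sigma_p(a^{\lambda(x)})|<2^{i+1}\bigr\}$$
is independent in $E_0$. It is Borel, because each partial sum is continuous in $x$. When $p$ ranges over a set witnessing the definition of $\mathfrak{rr}_f$, these sets cover $2^\omega$.

For the second inequality, use $\lambda_k(x)=(-1)^{\sum_{j<k}x(j)}$ instead. Adjacency in $G_1$ now gives (5) with $\rho=-1$. So the set of $x$ for which $\Sigma_p(a^{\lambda(x)})$ exists and is positive is Borel and independent in $G_1$, and so is the set where it exists and is negative. When $p$ ranges over a set witnessing the definition of $\mathfrak{rr}_{fi}$, these sets cover $2^\omega$. ∎

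## 4. Two Models

We now need a model in which $\chi(E_0)$ exceeds both $\mathrm{cof}(\mathcal N)$ and $\mathfrak r$. We use $E_0$-forcing, studied by Zapletal [11], and treat Silver forcing alongside it. Forcing with these notions to increase the two chromatic numbers is known [8, 11]. We claim no novelty for Proposition 6, but we prove it in the form we need.

**Definition.** A *block map* is a function $h:2^\omega\to2^\omega$ of the form
$$h(z)=s^\frown u_0^{z(0)}{}^\frown u_1^{z(1)}{}^\frown\cdots,$$
where the *stem* $s$ is a finite binary string and each $(u_j^0,u_j^1)$ is a pair of distinct binary strings of equal length. It is *simple* if the two strings of each pair differ in exactly one place.

Both classes of maps are closed under composition. The conditions of $E_0$-forcing are the block maps, and those of Silver forcing are the simple block maps. In either forcing, the extensions of $h$ are the maps $h\circ g$ with $g$ a condition. The generic real is the unique point in the ranges of all conditions in the generic filter.

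For a finite string $\tau$, write $h_\tau(z)=h(\tau^\frown z)$. The set $\{h_\tau:\tau\in2^n\}$ is predense below $h$, since any $g$ can be extended to have a stem of length at least $n$.

Recall that a forcing has the *Sacks property* if each function $f:\omega\to\omega$ in the extension satisfies $f(n)\in s(n)$ for all $n$, for some ground model $s$ with $|s(n)|\le2^n$.

**Proposition 6.**

(a) *Both forcings are proper and have the Sacks property.*

(b) *The $E_0$-generic real avoids every ground model Borel set that is independent in $E_0$. The Silver real does the same for $G_1$.*

(c) *After $E_0$-forcing, every ground model P-point generates a P-point.*

*Proof.* We begin with the fusion arg common to both forcings.

**Lemma.** *Given a condition $h$ and dense open sets $O_n$, there is $h'\le h$ such that $h'_\tau\in O_n$ for all $n$ and all $\tau\in2^n$.*

*Proof of lemma.* Let $h^0=h$. Given $h^n$, treat the strings $\tau\in2^n$ one after another to obtain a single condition $g$ with $h^n_\tau\circ g\in O_n$ for all of them. Define $e^n(\tau^\frown z)=\tau^\frown g(z)$ for $\tau\in2^n$, and put $h^{n+1}=h^n\circ e^n$.

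Absorbing the stem of $g$ into its first pair, we see that $e^n$ is a condition with empty stem whose first $n$ pairs are $(0,1)$. Composing on the right with $e^n$ thus preserves the stem and the first $n$ pairs of any condition. It follows that, for each $n$, the compositions $e^n\circ\cdots\circ e^m$ converge as $m\to\infty$ to a condition $d^n$, again with empty stem and with first $n$ pairs $(0,1)$.

Put $h'=h\circ d^0$. For every $n$ we have $h'=h^{n+1}\circ d^{n+1}$, and hence $h'_\tau\le h^{n+1}_\tau\in O_n$ for $\tau\in2^n$. ∎

(a) If the $O_n$ enumerate the dense open sets in a countable elementary submodel containing $h$, the $h^n$ can be chosen in that model, and $h'$ is generic for it. If $O_n$ consists of the conditions deciding $\dot f(n)$, then $h'$ leaves at most $2^n$ possibilities for $\dot f(n)$.

(b) Let $B$ be such a Borel set and $h$ a condition of the corresponding forcing. In either case $B'=h^{-1}(B)$ is independent in $G_1$. It is therefore meager. Otherwise it would be comeager among the extensions of some string $\tau$, and it would meet its own image under the flip of coordinate $|\tau|$.

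Cover $B'$ by an increasing sequence of closed nowhere dense sets $F_j$. Recursively choose strings $s_j$ such that no point of $F_j$ extends $\tau^\frown s_j$, for any $\tau$ of length $\sum_{i<j}(|s_i|+1)$. Then
$$g(z)=s_0{}^\frown z(0)^\frown s_1{}^\frown z(1)^\frown\cdots$$
is a simple block map, and the range of $h\circ g$ misses $B$. This is a $\Pi^1_1$ fact, so it remains true in the extension. Hence $h\circ g$ forces the generic real to avoid $B$.

(c) Let $U$ be a P-point, $h$ a condition, and $\dot X$ a name for a subset of $\omega$. By the lemma, we may assume that $h_\tau$ decides "$n\in\dot X$" for every $\tau\in2^n$. Let $c_n(z)\in\{0,1\}$ be the truth value decided by $h_{z\restriction n}$. Thus $c_n(z)$ depends only on $z\restriction n$. Replacing $h$ with $h\circ g$ preserves this situation and replaces $c_n$ with $c_n\circ g$.

Identify subsets of $\omega$ with their characteristic functions, and color each finite $F$ by $\lim_Uc_n(F)$. Hindman's theorem [10], in its finite unions form, gives nonempty finite sets $F_0,F_1,\ldots$, with $\max F_j<\min F_{j+1}$, all of whose nonempty finite unions have the same color $i$. The map
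$$z\longmapsto F_0\cup\bigcup\{F_{j+1}:z(j)=1\}$$
is a block map. After composing $h$ with it, we may assume that every finite set has color $i$.

Since $U$ is a P-point, there is $A\in U$ such that, for each finite $F$, we have $c_n(F)=i$ for almost all $n\in A$. Choose $m_0<m_1<\cdots$ such that $c_n(F)=i$ whenever $F\subseteq m_j$ and $n\in A\setminus m_{j+1}$. For some $r<3$, the set
$$A'=A\cap\bigcup_{j\equiv r\ (\mathrm{mod}\ 3)}[m_{j+1},m_{j+2})$$
belongs to $U$.

The points of $2^\omega$ that vanish on $[m_j,m_{j+2})$ for all $j\equiv r\pmod3$ form the range of a block map $g$, since infinitely many coordinates remain free. If $z$ is such a point and $n\in A'\cap[m_{j+1},m_{j+2})$, then $z$ agrees below $n$ with a subset of $m_j$, so $c_n(z)=i$. Therefore $h\circ g$ forces $A'\subseteq\dot X$ if $i=1$, and $A'\cap\dot X=\emptyset$ if $i=0$.

Thus $U$ generates an ultrafilter in the extension. This ultrafilter is a P-point because, by properness, every countable subset of $U$ in the extension is included in a countable ground model subset of $U$. ∎

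We shall use the following standard facts about a countable support iteration of length $\omega_2$, over a model of the continuum hypothesis, of proper forcings of size $\mathfrak c$; see [1, Chapter 6] and [4, Section 11].

- Cardinals are preserved, $\mathfrak c\le\aleph_2$ holds in the extension, and every set of $\aleph_1$ reals lies in an intermediate model.
- If every iterand has the Sacks property, then so does the iteration, and $\mathrm{cof}(\mathcal N)=\aleph_1$ in the extension.
- If every iterand preserves P-points, then so does the iteration (Blass and Shelah [6]).

**Theorem 7.** *Start with a model of the continuum hypothesis, and iterate with countable support for $\omega_2$ steps.*

(a) *If $E_0$-forcing is iterated, the extension satisfies*
$$\mathrm{cof}(\mathcal N)=\mathfrak r=\mathfrak{rr}_{fi}=\mathfrak{rr}_i=\aleph_1<\mathfrak{rr}_f=\aleph_2.$$

(b) *If Silver forcing is iterated, the extension satisfies*
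$$\mathrm{cof}(\mathcal N)=\aleph_1<\mathfrak{rr}_{fi}=\mathfrak{rr}_i=\mathfrak{rr}_f=\aleph_2.$$

*Proof.* In both extensions $\mathrm{cof}(\mathcal N)=\aleph_1$, by Proposition 6(a).

Let $G$ be $E_0$ in case (a) and $G_1$ in case (b). Any $\aleph_1$ independent Borel sets for $G$ are coded in an intermediate model. They are independent there too, since independence is a $\Pi^1_1$ property of the code. By Proposition 6(b), the next generic real belongs to none of them. Hence $\chi(G)=\mathfrak c=\aleph_2$, and Theorem 5 gives all the asserted values $\aleph_2$.

In case (a), the ground model contains a P-point, which has cardinality $\aleph_1$. By Proposition 6(c), it generates an ultrafilter in the final model, so $\mathfrak r=\aleph_1$. Corollary 4(a) now gives $\mathfrak{rr}_{fi}=\mathfrak{rr}_i=\aleph_1$. ∎

Part (a) separates $\mathfrak{rr}_f$ from the other two rearrangement numbers. It also shows that $\mathfrak{rr}_f$ has no upper bound among $\mathfrak r$ and the cardinals of Cichoń's diagram. Part (b) shows that $\mathfrak r$ cannot be dropped from Corollary 4(a), even for $\mathfrak{rr}_{fi}$.

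## 5. Questions

Two problems remain that our arguments do not reach.

1. Is $\mathfrak{rr}_{fi}=\mathfrak{rr}_i$ provable? By Corollary 4(b), a counterexample would have to satisfy $\mathfrak{rr}_{fi}<\mathfrak v$, and hence $\mathfrak{rr}_{fi}<\mathrm{cof}(\mathcal N)$.
2. Is $\mathfrak{rr}_f\le\max\{\mathrm{cof}(\mathcal N),\mathfrak r,\chi(E_0)\}$? A positive answer would mean that the rescaling of tails used in Section 3 is the only additional obstacle to producing finite sums.
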